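# Twist angle and twisting threshold of vortex lines in a spinor-dipolar Bose-Einstein condensate with Rashba spin-orbit coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically a spin-1 condensate with Rashba spin-orbit coupling and dipole-dipole interaction in a cigar-shaped harmonic trap. We obtain the energy of a tilted vortex line in closed form. Above an explicit threshold it is lowest at a nonzero tilt, which tends to $25.7^\circ$ for strong interactions. In the many-vortex limit of the full Gross-Pitaevskii functional, we determine the least energy of straight states with azimuthal magnetization. We prove that above the threshold helical vortices lower it by a finite fraction, which approaches 18.8% for strong interactions. With a vanishingly weak azimuthal bias field, no ground state is then straight.

## I. INTRODUCTION

Synthetic spin-orbit coupling (SOC) ties the spin of an atom to its momentum [1]. In a spin-1 condensate, Rashba SOC selects plane waves or stripes [2]. Condensates whose single-particle minima form a ring or sphere are as soft as smectics [3]. The magnetic dipole-dipole interaction (DDI) instead favors textures with closed magnetic flux [4,5], and it supports helical textures in elongated clouds [6].

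Kato *et al.* [7] combined the two effects in a cigar-shaped trap. Their numerical phase diagram contains a phase in which two or three spin vortices wind around each other. Later numerical work added rotation in a planar geometry [8]. Twisted vortices have also been predicted for polarized dipolar gases in optical lattices, through a roton instability of Kelvin waves [9]. For the spin-orbit-coupled system we know of no formula for the twist angle or its threshold, and no proof that twisting lowers the energy.

In this work we supply these in the regime of many vortices. SOC allows the magnetization to screen the flow around a vortex. The DDI obstructs this screening, but less so for a tilted line. A similar orientation dependence makes dislocations zigzag [10] and softens flux lines in anisotropic superconductors [11]. Our theorem concerns states whose magnetization circulates around the trap axis, and Sec. IV states what it leaves open.

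Section II sets up the model. Section III states and proves the results, and Sec. IV concludes.

## II. FORMULATION OF THE PROBLEM

We use the model of Ref. [7], with $\hbar=M=\omega_\perp=1$:

$$
E=\int\Big[\tfrac12|\nabla\psi|^2-ig_{\rm soc}\psi^\dagger\nabla_\perp\!\cdot\mathbf f_\perp\psi+\tfrac12(r^2+\lambda^2z^2)\rho+\tfrac{g_0}2\rho^2+\tfrac{g_1}2\mathbf F^2\Big]+E_{\rm ddi}.
$$

Here $(r,\varphi,z)$ are cylindrical coordinates, $\rho=|\psi|^2$, $\mathbf F=\psi^\dagger\mathbf f\psi$, and $\int\rho$ is fixed. Fourier transformation of the dipolar kernel gives

$$
E_{\rm ddi}=2\pi g_{\rm dd}\int\big(|\mathbf H|^2-\tfrac13|\mathbf F|^2\big),
$$

where $\mathbf H$ is the field of least $L^2$ norm with $\nabla\cdot\mathbf H=\nabla\cdot\mathbf F$. We assume $g_{\rm dd}>0$, $c_1=4\pi g_{\rm dd}/3-g_1\ge0$ and $c_0=g_0-c_1>0$. This includes the case $g_1=0$ of Ref. [7].

Let $n_{\rm TF}$ and $R$ be the peak density and radius of the Thomas-Fermi cloud with coupling $c_0$. Define

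$$
g=g_{\rm soc}R,\qquad(\nu,\kappa,\gamma)=(c_0,\;4\pi g_{\rm dd},\;c_1)\,n_{\rm TF}/g_{\rm soc}^2 .
$$

We let $g\to\infty$ at fixed $\nu,\kappa,\gamma,\lambda$, and write $\varepsilon=1/g$ and $L=\ln g$.

In the Cartesian spin basis $\psi$ is a complex vector, with $\mathbf F=-i\bar\psi\times\psi$, $-i\nabla_\perp\cdot\mathbf f_\perp=\nabla_\perp\times$, and $\rho^2-\mathbf F^2=|\psi\cdot\psi|^2$. Measure lengths in units of $R$ and densities in units of $n_{\rm TF}$. Up to a constant, $E/(n_{\rm TF}R)$ is then a sum of nonnegative terms:

$$
\begin{aligned}
\mathcal E={}&\frac12\int\big(|\mathbf W|^2+|D|^2+|\partial_z\psi|^2\big)\\
&+\frac{g^2}2\int\big[\nu(\rho-\rho_0)^2+2\nu(r^2+\lambda^2z^2-1)_+\rho+\gamma|\psi\cdot\psi|^2+\kappa|\mathbf H|^2\big].
\end{aligned}\tag{1}
$$

Here $\mathbf W=\nabla_\perp\times\psi+g\psi$, $D=\nabla_\perp\cdot\psi$, $\rho_0=(1-r^2-\lambda^2z^2)_+$, and $\int\rho=\int\rho_0$.

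Take a constant right-handed frame $\mathbf e_1,\mathbf e_2,\mathbf e_3=\hat{\mathbf z}$ with coordinates $x,y,z$, and put $\mathbf e_\pm=(\mathbf e_2\pm i\mathbf e_3)/\sqrt2$. Write $\psi=e^{-igx}(u\mathbf e_++b\mathbf e_1+c\mathbf e_-)$. Omitting the common phase, the components of $\mathbf W$ and the other fields are

$$
\begin{gathered}
W_+=-i\partial_xu+\tfrac{i}{\sqrt2}\partial_yb,\qquad W_1=\tfrac i{\sqrt2}\partial_y(u-c)+gb,\\
W_-=i\partial_xc-\tfrac i{\sqrt2}\partial_yb+2gc,\qquad D=\partial_xb+\tfrac1{\sqrt2}\partial_y(u+c)-igb,\\
\rho-F_1=|b|^2+2|c|^2,\qquad F_2+iF_3=-\sqrt2(\bar ub-\bar bc).
\end{gathered}\tag{2}
$$

Fix any $A\ge3$ and $0<a<1$. We use two classes of states:

- A *flux-closure state* satisfies $\int(\rho-F_\varphi)\le L^A/g$. Time reversal covers the opposite circulation.
- A *straight state* satisfies $\int|\partial_z\psi|^2\le g^a$. This includes a $z$-independent texture multiplied by a smoothed Thomas-Fermi envelope.

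## III. TWISTED VORTEX STRUCTURES

The results are expressed through the function

$$
T(\vartheta)=\frac1{\cos\vartheta\,\sqrt{\alpha+2w}},\qquad \alpha=1+\frac1\kappa,\qquad w^2=\frac1\kappa+\frac{\cos^2\vartheta}\nu+\sin^2\vartheta .\tag{3}
$$

Let $w_0$ be the value of $w$ at $\vartheta=0$. We show below that $T$ has its minimum $T_*$ at a nonzero angle exactly when

$$
3w_0^2+\alpha w_0<\alpha .\tag{4}
$$

That angle is given by

$$
\sin^2\vartheta_*=\frac{w_*^2-w_0^2}{1-1/\nu},\qquad w_*=\frac{\sqrt{\alpha^2+12\alpha}-\alpha}6 .\tag{5}
$$

For example, (4) holds if $\kappa=\nu\ge10$. In the trap, $T$ is evaluated at the local couplings $(\kappa\rho_0,\nu\rho_0)$. Set

$$
C_0=\frac\pi2\iint\rho_0T(0)\,dr\,dz,\qquad C_*=\frac\pi2\iint\rho_0T_*\,dr\,dz .
$$

**Theorem.** As $g\to\infty$:

(a) The infimum of $\mathcal E$ over straight flux-closure states is $(C_0+o(1))\,g\ln g$.

(b) There are flux-closure states with $\mathcal E\le(C_*+o(1))\,g\ln g$. They contain about $g$ singly quantized vortices on coaxial helices, with local tilt approaching $\pm\vartheta_*$.

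(c) $C_*<C_0$ if and only if (4) holds at the trap center. In that case, for large $g$, no straight state minimizes $\mathcal E$ among flux-closure states. If the bias energy $(g^2/L)\int(\rho-F_\varphi)$ is added, every unconstrained ground state is a flux-closure state and has $\int|\partial_z\psi|^2\ge g^{1-o(1)}$.

The bias is the Zeeman energy of an azimuthal field, and its strength relative to the SOC energy tends to zero. For $\kappa,\nu\to\infty$ the results become parameter free:

$$
\sin\vartheta_*\to\frac{\sqrt{13}-1}6,\qquad\vartheta_*\to25.7^\circ,\qquad C_*/C_0\to0.812 .
$$

### A. Energy of a tilted vortex line

In this subsection $\kappa$ and $\nu$ denote the local couplings. In (2), put $u=\sqrt{\rho_0}(1+\varepsilon\sigma/2)e^{i\Phi}$ and $b=-\varepsilon u(m_2+im_3)/\sqrt2$. Let $\mathbf v=\nabla\Phi$, $\mathbf m=m_2\mathbf e_2+m_3\mathbf e_3$ and $\mathbf H=\varepsilon\rho_0\mathbf h$. To leading order the energy density is $\rho_0q/2$, where

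$$
q=v_1^2+(v_2+m_2)^2+v_3^2+m_3^2+\nu\sigma^2+\kappa|\mathbf h|^2,\qquad\nabla\cdot(\sigma\mathbf e_1+\mathbf m-\mathbf h)=0.\tag{6}
$$

We minimize this form exactly. Subsections B and C control its relation to (1).

In Fourier space the constraint reads

$$
k_2v_2=k_2(v_2+m_2)+k_3m_3+k_1\sigma-\mathbf k\cdot\mathbf h .
$$

By the Cauchy-Schwarz inequality, minimization over $\mathbf m,\sigma,\mathbf h$ leaves $|v_1|^2+K|v_2|^2+|v_3|^2$, with

$$
K=k_2^2/Q,\qquad Q(\mathbf k)=w_0^2k_1^2+\alpha(k_2^2+k_3^2).
$$

Consider a unit vortex along $\mathbf t_0=\sin\vartheta\,\mathbf e_1+\cos\vartheta\,\mathbf e_3$. Put $\mathbf e_\xi=\cos\vartheta\,\mathbf e_1-\sin\vartheta\,\mathbf e_3$ and $\mathbf k=p\mathbf e_\xi+s\mathbf e_2$, so that $Q=w^2p^2+\alpha s^2$. The circulation condition is $i(pv_2-sv_\xi)=2\pi$. Under it the minimum is

$$
\frac{(2\pi)^2K}{p^2+Ks^2}=\frac{(2\pi)^2s^2}{\mathcal N},\qquad\mathcal N=s^4+\alpha p^2s^2+w^2p^4 .
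$$

It is attained by

$$
(v_\xi,v_2,m_2,m_3,\sigma,\mathbf h)=\frac{2\pi}{i\mathcal N}\Big(-s^3,\;pQ,\;-p(Q-s^2),\;-p^2s\sin\vartheta,\;\frac{p^2s\cos\vartheta}\nu,\;-\frac{ps\,\mathbf k}\kappa\Big).\tag{7}
$$

At $p=1$ we have $\int_{-\infty}^\infty s^2ds/\mathcal N=\pi/\sqrt{\alpha+2w}$. The energy per unit height is therefore

$$
\pi\rho_0\,T(\vartheta)\ln(k_{\max}/k_{\min}).\tag{8}
$$

Let $\varrho$ be the distance from the line. The planar Fourier transform of $e^{in\phi}/\varrho$ is $2\pi(-i)^{|n|}e^{in\phi}/k$. Hence the real-space profiles (7) are real, smooth for $\varrho>0$, and homogeneous of degree $-1$. They have the same energy (8) per logarithmic interval of $\varrho$. Since $\mathbf k\cdot\mathbf v$ is odd in $p$, the flow has no radial part, and $\Phi$ depends only on the polar angle.

**The optimal angle.** If $\nu\le1$, then $w$ does not increase with $|\vartheta|$, and $T$ is least at zero. If $\nu>1$, then

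$$
T^{-2}=\frac{(\alpha-w^2)(\alpha+2w)}{1-1/\nu}.
$$

The $w$-derivative has the sign of $\alpha-\alpha w-3w^2$. This proves (4) and (5), since (4) itself forces $\nu>1$.

**Radial tilt does not help when $\nu\ge1$.** Let the line direction be $C\mathbf t_0+t_2\mathbf e_2$ with $C^2+t_2^2=1$, and let $\mathbf k=\mathbf e_\xi+s(C\mathbf e_2-t_2\mathbf t_0)$. The same minimization replaces $T$ by

$$
\frac1{\pi C\cos\vartheta}\int\frac{K'\,ds}{1+K's^2},\qquad K'=t_2^2+\frac{C^4s^2}Q .
$$

The integrand is convex in $Q$. Averaging over $\pm s$ thus gives a lower bound in which $Q$ is replaced by its even part $Q_0+t_2^2s^2Q(\mathbf t_0)$, where $Q_0=w^2+\alpha C^2s^2$. Because $Q(\mathbf t_0)\le\alpha$ and $\alpha\ge1$, we then have $K'\ge C^4s^2/Q_0$. Changing variables to $Cs$ bounds the expression below by $T(\vartheta)$.

### B. Helical states

We now construct trial states for (1). Choose smooth functions $\vartheta(r,z)$ and $0\le\eta(r,z)\le1$, compactly supported in $\{r>0,\rho_0>0\}$.

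We use the frame $\mathbf e_1=\hat{\boldsymbol\varphi}$, $\mathbf e_2=-\hat{\mathbf r}$ and write $\psi=u\mathbf e_++b\mathbf e_1+c\mathbf e_-$. Equation (2) then holds with $\partial_x\to r^{-1}\partial_\varphi+ig$ and $\partial_y\to-\partial_r$, up to terms $O(|\psi|/r)$.

**Vortex positions.** For $j\ge1$ let

$$
r_j=\varepsilon j^2,\qquad S_j=-j^2\varphi+\theta_j(z),\qquad\theta_j'=(-1)^j\frac{\tan\vartheta(r_j,z)}{\varepsilon j}.
$$

The shell $r_j\le r\le r_{j+1}$ has width of order $\Delta=\varepsilon j$. In it, set

$$
G=(1-\tau)e^{iS_j}+\tau e^{iS_{j+1}},\qquad\tau=\frac{r-r_j}{r_{j+1}-r_j}.
$$

The zeros of $G$ are $2j+1$ curves $\varphi=\varphi_c(z)$ at the middle radius $r_c$, each of circulation $-2\pi$. There are thus $g$ lines per unit radius. Their slope is $r_c\varphi_c'=\pm\tan\vartheta+O(\Delta)$, with the sign alternating between shells.

Near each line use the coordinates $y=r_c-r$ and $\xi=r_c(\varphi-\varphi_c)\cos\vartheta$, with $\vartheta$ its actual tilt, and put $\varrho^2=\xi^2+y^2$. We have $\nabla S_j+g\hat{\boldsymbol\varphi}=O(1/\Delta)$ and $|G|\gtrsim\min(1,\varrho/\Delta)$. Therefore $U=G/|G|$ obeys

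$$
|(\nabla+ig\hat{\boldsymbol\varphi})U|\lesssim1/\min(\varrho,\Delta).\tag{9}
$$

**Vortex profiles.** Attach to each line the profiles (7), with reversed sign and local couplings. Let $\chi(\varrho)$ equal 1 on $[2\varepsilon,\Delta/C']$ and vanish outside $[\varepsilon,2\Delta/C']$. The constant $C'$ is large enough that these tubes are disjoint.

The phase $\Phi_0=\arg(Ge^{-iS_j})$ has the same winding as $\Phi$. So $\Phi-\Phi_0$ is single valued and bounded, with gradient $O(1/\varrho)$. Define

$$
\begin{gathered}
u=\mathcal A\,\min(1,\varrho/\varepsilon)\,\big(1+\tfrac12\varepsilon\eta\chi\sigma\big)\,Ue^{i\eta\chi(\Phi-\Phi_0)},\\
b=\zeta u,\qquad c=-\tfrac12\zeta^2u,\qquad\zeta=-\varepsilon\eta\chi(m_2+im_3)/\sqrt2,
\end{gathered}
$$

with envelope $\mathcal A=\min(\sqrt{\rho_0},\rho_0/\sqrt\varepsilon)\min(1,(gr-1)_+)$. Then $\psi\cdot\psi=0$. The envelope and the rotation of the frame cost $O(L)$ in total.

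Where $\eta\chi=1$, Eq. (2) shows that $\mathbf W$, $D$, $\partial_z\psi$ and $g(\rho-\rho_0)$ differ from their leading forms in (6) by $O(1/\Delta+\varepsilon/\varrho^2)$. The square of this error integrates to $O(1)$ per unit length of line. The cores, the cutoff layers and the space between tubes also cost $O(1)$ per unit length, by (9).

**Dipolar energy.** Near a line,

$$
\mathbf F=\rho_0\hat{\boldsymbol\varphi}+\varepsilon\eta\rho_0\chi(\sigma\mathbf e_1+\mathbf m)+O\big(\varepsilon^2/(\varrho^2+\varepsilon^2)\big).
$$

The profile $\mathbf B=\sigma\mathbf e_1+\mathbf m-\mathbf h$ is divergence free and homogeneous of degree $-1$. It is therefore the curl of $\mathbf Y_0\ln\varrho+\mathbf Y_1$, with $\mathbf Y_0$ constant and $\mathbf Y_1$ of degree zero. Put

$$
\mathbf Y=-\mathbf Y_0\int_\varrho^\infty\chi\,\frac{d\varrho'}{\varrho'}+\chi\mathbf Y_1 .
$$

Then $\nabla\times(\eta\rho_0\mathbf Y)-\eta\rho_0\chi\mathbf B$ is $O(L+\Delta/\varrho)$ in the tube, plus $O(1/\varrho)$ in the cutoff layers. Its square again integrates to $O(1)$ per unit length.

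Since $\rho_0\hat{\boldsymbol\varphi}$ is divergence free, the field

$$
\mathbf H'=\mathbf F-\rho_0\hat{\boldsymbol\varphi}-\varepsilon\sum_{\rm lines}\nabla\times(\eta\rho_0\mathbf Y)
$$

has the same divergence as $\mathbf F$, so $\|\mathbf H\|_2\le\|\mathbf H'\|_2$. Also $g\mathbf H'=\eta\rho_0\chi\mathbf h$, up to errors of the size just estimated.

**Total energy.** Where $\eta=1$, we have $\ln(\Delta/\varepsilon)=L/2+O(1)$. Each line there costs $\pi\rho_0T(\vartheta)L/2+O(\sqrt L)$ per unit height. Elsewhere it costs $O(\rho_0L+1)$.

Restoring the normalization multiplies $\psi$ by $1+O(\sqrt\varepsilon)$, which changes the energy by $o(gL)$. Finally let $\{\eta=1\}$ exhaust the cloud, with thin transition layers. This gives

$$
\mathcal E\le\Big(\frac\pi2\iint\rho_0T(\vartheta)\,dr\,dz+o(1)\Big)gL,\qquad\int(\rho-F_\varphi)=O(\varepsilon L)\tag{10}
$$

(the last constant depends on $\eta$, which we let vary slowly enough with $g$).

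Letting $\vartheta$ approximate $\vartheta_*$ proves (b). For $\vartheta=0$ the construction has $\int|\partial_z\psi|^2=O(L)$, which proves the upper bound in (a).

### C. Straight states

We must bound the energy of an arbitrary straight flux-closure state with $\mathcal E=O(gL)$. Nothing is assumed about the number, signs, cores or separations of its vortices. Below, $P$ denotes a power of $L$ that may change from line to line, and $\delta>0$ is small and fixed.

**Step 1: Localization.** Tile a compact subset of $\{r>0,\rho_0>0\}$ by cubes of side $\ell=\sqrt\varepsilon L^{A+2}$, and put $N=g\ell^2$. Let $\mathfrak e$ be the sum of the energy density, $g^2(\rho-F_\varphi)$ and $g^{1-a}|\partial_z\psi|^2$. Then $\int\mathfrak e=O(gL^A)$.

Call a cube good if $\int\mathfrak e\le gL^{A+1}\ell^3$ on it. Call a horizontal slice of a good cube good if $\int\mathfrak e\,dx\,dy\le L^{A+2}N$. The discarded cubes and slices fill a volume $O(1/L)$.

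In a good cube, let $r_c$ and $\rho_c$ be the values of $r$ and $\rho_0$ at the center. Divide $\psi$ by $\sqrt{\rho_c}$ and $\rho_0$ by $\rho_c$. The energy acquires the prefactor $\rho_c$, and $\kappa,\nu$ become the local couplings. Use (2) with $\mathbf e_1=\hat{\boldsymbol\varphi}$ evaluated at the center. Norms refer to the measure $dx\,dy\,dz/\ell$.

We have $\rho-F_1\le2(\rho-F_\varphi)+\rho|\mathbf e_1-\hat{\boldsymbol\varphi}|^2$ and $\rho_0=1+O(\ell)$. With $\Psi=e^{igx}\psi$, it follows that

$$
\|b\|_2+\|c\|_2+\||u|-1\|_2\le\varepsilon P,\qquad\|\nabla_\perp\Psi\|_2\le P,\qquad\|\partial_z\Psi\|_2\le\varepsilon^{(1-a)/2}P.\tag{11}
$$

The middle bound holds on a slightly smaller cube. To obtain it, note that the curl and divergence of $\Psi$ differ from $\mathbf W$ and $D$ by $O(g|b|+g|c|)$. Then apply $\int|\nabla_\perp\phi|^2=\int(|\nabla_\perp\times\phi|^2+|\nabla_\perp\cdot\phi|^2)$ to a cutoff of $\Psi$. The first two bounds also hold on every good slice.

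Now define

$$
\tilde u=\frac u{\max(|u|,1/2)},\quad\mathbf v={\rm Im}(\bar{\tilde u}\nabla\tilde u),\quad m_2+im_3=-\sqrt2g\bar{\tilde u}b,\quad\sigma=g(\rho-\rho_0),\quad\mathbf h=g\mathbf H,
$$

$$
X_1={\rm Re}(\bar{\tilde u}W_+),\qquad X_2=-{\rm Re}[\bar{\tilde u}(W_1+iD)]/\sqrt2 .
$$

Then $X_1^2+X_2^2\le|\mathbf W|^2+|D|^2$. For $f=b$ or $f=u-\tilde u$, write $\bar{\tilde u}\,\partial f=\partial(\bar{\tilde u}f)-f\,\partial\bar{\tilde u}$. Equations (2) and (11) give

$$
v_1\simeq X_1,\qquad v_2+m_2\simeq X_2,\qquad g(\mathbf F-\mathbf e_1)\simeq\sigma\mathbf e_1+\mathbf m+g(\rho_0-1)\mathbf e_1 .\tag{12}
$$

Here $\simeq$ allows errors $R_1+\nabla_\perp R_2$ with $\|R_1\|_1+\|R_2\|_2\le\varepsilon P$. In the last relation $R_2=0$.

**Step 2: Counting vortices.** We use a standard grid argument for Jacobians [12]. On a good slice,

$$
\int\big[|\nabla_\perp u|^2+g^2(1-|u|)^2\big]\le P .
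$$

By averaging over translations, there is a square grid of spacing $C''\varepsilon P$ on whose lines this integrand has integral $O(g/C'')$. A point of the grid with $|u|\le1/2$ would cost at least a fixed multiple of $g$. So $|\tilde u|=1$ on the grid for large $C''$.

The vorticity $\Omega=\partial_xv_2-\partial_yv_1$ therefore integrates to $2\pi n_i$ on each cell, with integer $n_i$. Since $|\Omega|\lesssim|\nabla_\perp u|^2$, every test function $\phi$ satisfies

$$
\int\phi\,\Omega=2\pi\sum_in_i\phi(\mathbf x_i)+O(\varepsilon P\|\nabla\phi\|_\infty),\qquad\sum_i|n_i|\le P,\tag{13}
$$

where $\mathbf x_i$ are the cell centers.

Let $0\le\chi\le1$ now denote a smooth cutoff of scale $\ell$, equal to 1 on all but a fraction $\delta$ of the cube. Integration by parts and (12) give

$$
\int\chi^2\Omega=g\int F_2\,\partial_x\chi^2+O\big(\sqrt{L^{A+2}N}\big),
$$

and the error is $o(N)$. Because $|\mathbf F-\rho\hat{\boldsymbol\varphi}|^2\le2\rho(\rho-F_\varphi)$, we may replace $\mathbf F$ by $\rho\hat{\boldsymbol\varphi}$ with the same error. Using $\hat{\boldsymbol\varphi}\cdot\mathbf e_2=x/r_c+O(\ell^2)$, we find

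$$
2\pi\sum_in_i\chi^2(\mathbf x_i)=-\frac g{r_c}\int\chi^2\,dx\,dy+o(N).\tag{14}
$$

**Step 3: Reduction to point vortices.** A hat denotes the planar Fourier transform of $\chi$ times a field. We consider only the band

$$
\mathcal B:\quad\varepsilon^{-1/2-\delta}<k<\varepsilon^{-1+\delta}.
$$

Call $f(\mathbf k,z)$ *negligible* if $\ell^{-1}\int dz\int_{\mathcal B}|f|\,d^2k/k$ is bounded by a positive power of $\varepsilon$.

The transforms of the errors in (12) are negligible because $\varepsilon k<\varepsilon^\delta$. The transform of the smooth term $g(\rho_0-1)$ is negligible because $1/(k\ell)<\varepsilon^\delta$. For the same reason, so are terms containing $\nabla\chi$, after division by $k$.

Combine (12) with $\nabla\cdot(\mathbf F-\mathbf H)=0$ to eliminate $v_1$, $v_2$ and $m_2$:

$$
-ik_2\hat\Omega=k_1k_2\hat X_2-k_2^2\hat X_1+k_1^2\hat\sigma-k_1\mathbf k\cdot\hat{\mathbf h}-ik_1\partial_z(g\hat F_3-\hat h_3)+k^2(\text{negligible}).\tag{15}
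$$

For each $\mathbf k$, average (15) over $z$ with a smooth probability kernel of width $\varepsilon^{-\delta'}/k$, where $0<\delta'<\min(\delta,(1-a)/2)$. The derivative $\partial_z$ then costs only a factor $k\varepsilon^{\delta'}$, so its term joins the remainder.

The left side is almost unchanged by this averaging. Indeed,

$$
\partial_z\Omega=\partial_x(\partial_zv_2-\partial_yv_3)-\partial_y(\partial_zv_1-\partial_xv_3),
$$

and both brackets are bounded by $2|\partial_z\tilde u||\nabla_\perp\tilde u|$. By (11),

$$
\ell^{-1}\int|\partial_z\hat\Omega|\,dz\le P\big(k\varepsilon^{(1-a)/2}+1/\ell\big).
$$

Multiplying by the kernel width shows that the change in $\hat\Omega/k$ is negligible.

Let $\mathcal N_0=k_2^4+\alpha k_1^2k_2^2+w_0^2k_1^4$. The Cauchy-Schwarz inequality applied to the averaged (15) gives $k_2\hat\Omega/\sqrt{\mathcal N_0}=Z+\text{negligible}$, where

$$
\int|Z|^2dz\le\int\big(|\hat X_1|^2+|\hat X_2|^2+\nu|\hat\sigma|^2+\kappa|\hat{\mathbf h}|^2\big)dz .
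$$

On good slices $|\hat\Omega|\le P$, so the negligible term contributes $o(\ell)$ after squaring and integrating. Parseval's identity and (13) yield

$$
\mathcal E_{\rm cube}\ge\frac{\rho_c}2\int_{\rm good}dz\int_{\mathcal B}\frac{k_2^2}{\mathcal N_0}\Big|\sum_in_i\chi(\mathbf x_i)e^{-i\mathbf k\cdot\mathbf x_i}\Big|^2d^2k-o(\ell).\tag{16}
$$

The angular mean of $k^2k_2^2/\mathcal N_0$ is $T(0)$, as computed in Subsection A.

**Step 4: Clustering does not reduce the leading energy.** The kernel in (16) vanishes at $k_2=0$, so rows of vortices could conceivably be cheap. The following lemma excludes this. It adapts the merging idea of ball constructions [12,13] to a degenerate kernel.

**Lemma.** For integers $n_i$ with $\sum|n_i|\le P$, the integral over $\mathcal B$ in (16) is at least

$$
2\pi T(0)\big(\tfrac12-2\delta-o(1)\big)L\,\Big|\sum_in_i\chi^2(\mathbf x_i)\Big|-o(1).
$$

*Proof.* Let $\varrho_j=\varepsilon^{1-\delta}e^{j\sqrt L}$ for $0\le j\le J=\lfloor(\frac12-2\delta)\sqrt L\rfloor$. The clusters of level $j$ are the connected components obtained by linking points at distance at most $\varrho_j$. They have diameter at most $P\varrho_j$ and mutual distances greater than $\varrho_j$. The charge of a cluster is the sum of its $n_i$. On a cluster of level $J$, the function $\chi$ is constant up to $O(P\varepsilon^\delta)$.

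Put $M=e^{L^{1/4}}$, which exceeds every power of $L$. The windows $M/\varrho_{j+1}<k<1/(M\varrho_j)$ are disjoint and lie in $\mathcal B$. Each has logarithmic width $(1-o(1))\sqrt L$.

In window $j$, each level-$j$ cluster can be replaced by a point charge, with error $O(P/M)$. Cross terms between different level-$(j+1)$ clusters are $O(PM^{-1/2})$ in total. This is because the angular integral of a smooth function times $e^{i\mathbf k\cdot\mathbf x}$ is $O((k|\mathbf x|)^{-1/2})$.

Fix a level-$J$ cluster of charge $n\ne0$, and consider only its subclusters. For a level-$(j+1)$ cluster, let $\mu$ be the sum and $\mu'$ the maximum of the absolute charges of its level-$j$ children. Its Fourier sum has modulus at least $(2\mu'-\mu)_+$. Since this is an integer, its square is at least $2\mu'-\mu$.

Define $\mu_j=\sum\mu\ge|n|$ and $\Lambda_j=\sum(\mu-\mu')$, summing over the level-$(j+1)$ clusters. The contribution to window $j$ is then at least

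$$
2\pi T(0)(1-o(1))\sqrt L\;\chi^2\,|n|\,(1-2\Lambda_j/\mu_j).\tag{17}
$$

It remains to bound $\sum_j\Lambda_j/\mu_j$. The function $y(x)=x\ln(eP/x)$ increases on $[0,P]$. Let $Y_j$ be the sum of $y(|\text{charge}|)$ over the level-$j$ clusters. A parent has absolute charge at most $\mu$, and

$$
\sum_{\rm children}y(|\text{charge}|)-y(\mu)\ge\mu\ln(\mu/\mu')\ge\mu-\mu' .
$$

Hence $\Lambda_j\le Y_j-Y_{j+1}$. Also $1\le\mu_j\le Y_j\le\mu_j\ln(eP)$, and likewise $Y_J\ge1$. Therefore

$$
\sum_j\frac{\Lambda_j}{\mu_j}\le\ln(eP)\sum_j\ln\frac{Y_j}{Y_{j+1}}=O(\ln^2P)=o(J).
$$

Summing (17) over the windows and the level-$J$ clusters proves the lemma. $\square$

Insert (14) and the lemma into (16), and sum over the good cubes. Then let $\delta\to0$ and enlarge the compact set. We obtain

$$
\mathcal E\ge\Big(\frac14\int\frac{\rho_0T(0)}r\,d^3r-o(1)\Big)gL=(C_0-o(1))\,gL .
$$

This completes the proof of (a).

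### D. Ground states

Condition (4) can be written as $3w_0^2/\alpha<1-w_0$. When $\kappa$ and $\nu$ are multiplied by $\rho_0<1$, the left side increases and the right side decreases. The condition therefore holds somewhere in the cloud exactly when it holds at the center. By continuity, this is equivalent to $C_*<C_0$. Parts (a) and (b) then exclude a straight minimizer among flux-closure states.

With the bias added, ground states exist by the direct method. All terms are nonnegative and weakly lower semicontinuous, and the trap supplies compactness.

By (10), the bias costs the helical states only $o(gL)$. A ground state thus has total energy at most $(C_*+o(1))gL$. In particular $\int(\rho-F_\varphi)=O(L^2/g)$, so it is a flux-closure state. If it were straight, (a) would give $\mathcal E\ge(C_0-o(1))gL$, a contradiction. Since $a<1$ is arbitrary, (c) follows. $\square$

## IV. CONCLUSIONS

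We have derived the orientation-dependent energy of a vortex in a spin-orbit-coupled dipolar condensate, together with its twisting threshold (4) and optimal angle (5). For the harmonically trapped functional of Ref. [7], with any aspect ratio, we found the exact leading energy of straight flux-closure states. Above the threshold, helical states with an unbounded number of vortices lie below all of them by a finite fraction. Their handedness alternates between shells, which prevents a mean axial shear flow from building up.

Three limitations remain.

1. Without the bias, we have not shown that the unconstrained ground state is a flux-closure state. Patterns with magnetic domain walls lie outside this class and may have lower energy.
2. The constant $C_*$ is an upper bound. We have not proved a matching lower bound over all three-dimensional textures, so (4) is proved sufficient, but not necessary, for the trapped ground state to twist.
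3. The results are asymptotic in $g$. The two-vortex example of Ref. [7] has $g\approx5.5$, $\kappa\approx4$ and $\nu\approx3$. It lies outside this regime and below (4), so our formulas do not give the phase boundaries computed there.
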